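\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gfd}{\operatorname{gfd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Relations and syzygies for semi-invariants of quivers\\ and for vector invariants of low height.}
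\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reductive group act on a direct sum of copies of finitely many modules whose heights are less than the characteristic $p$. We construct a standard monomial basis for the algebra of invariants and a Gr\"obner basis for its ideal of relations. Their degrees are bounded independently of the number of copies, and the condition on the height cannot be weakened. As a consequence, for quivers of dimension at most $n$ and $p\geq 2n-1$, the $i$-th syzygies over the algebra of semi-invariants have degree $O(i)$ uniformly in the number of arrows. For $p>n$ we also list explicit defining relations for the semi-invariants of an arbitrary quiver.
\end{abstract}

\section{Introduction}\label{section_intro}

Throughout, $\FF$ is an algebraically closed field of characteristic $p>0$. Modules over algebraic groups are rational.

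Let $\Q=(\Q_0,\Q_1)$ be a quiver, and write $a'$ and $a''$ for the head and the tail of an arrow $a$. For a dimension vector $\n=(n_v)_{v\in\Q_0}$ put $V_v=\FF^{n_v}$ and
$$H(\Q,\n)=\bigoplus_{a\in\Q_1}\Hom(V_{a''},V_{a'}),\qquad SL(\n)=\prod_{v\in\Q_0}SL(V_v).$$
The algebra of {\it semi-invariants} is $SI(\Q,\n)=\FF[H(\Q,\n)]^{SL(\n)}$. The coordinates of the arrow $a$ are denoted by $x^a_{ij}$. The quiver with $m$ arrows from one vertex to another and $\n=(n,n)$ gives the algebra $R(n,m)$ of {\it matrix semi-invariants}.

Infinite generating sets for $SI(\Q,\n)$ were found by Derksen and Weyman~\cite{DW} and by Domokos and Zubkov~\cite{DZ}, and in characteristic zero by Schofield and Van den Bergh~\cite{SV}. For $\n=(2,\ldots,2)$, Lopatin~\cite{Lopatin} extracted a minimal generating set and determined the relations modulo decomposable elements. He pointed out that the ideal of relations of $SI(\Q,\n)$ was unknown, although Zubkov~\cite{Zubkov} had described it for the ordinary invariants of quivers. Lopatin's answer exhibits a dichotomy. If arrows are added to a fixed set of vertices, then the degrees of the generators stay bounded for $p\neq2$ and grow for $p=2$. This leads to two questions for arbitrary $\n$. What are the relations? In which characteristics do generators and relations of bounded degree suffice for all quivers on the given vertices?

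In characteristic zero, Weyl's polarization theorem bounds the generators of $\FF[W^m]^G$ independently of $m$, and Schur functors do the same for syzygies (cf.~Snowden~\cite{Snowden}). For $p\leq n$ the degrees of generators are unbounded both for matrix invariants~\cite{DKZ} and for $R(n,m)$. Derksen and Makam proved that $R(n,m)$ is generated in degree at most $mn^4$ for all $p$~\cite{DM1}. They also obtained the bounds $n^7$ for $p>n^6$ and $n^6$ for $p>2n^6+n^2$, and noted that their method cannot lower the exponent $6$ in the condition on $p$~\cite{DM2}. For a general reductive group, their condition on $p$ involves the degrees of a system of parameters.

For a connected graded algebra $R$, let $t_i(R)$ be the largest degree in which $\Tor_i^R(\FF,\FF)$ is non-zero, or $0$ if this space vanishes. Thus $t_1(R)$ is the largest degree of a minimal generator, and $t_2(R)$ bounds the degrees of minimal relations.

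\begin{theo}\label{theo_intro}
Fix a finite set $\Q_0$, a dimension vector $\n$ and a prime $p$. There is a constant $b$ with the following property. Let $\Q$ be any quiver on $\Q_0$ such that
$$p\geq n_{a'}+n_{a''}-1\quad\text{for all }a\in\Q_1.$$
Then $SI(\Q,\n)$ has a generating set and a Gr\"obner basis of relations that consist of elements of degree at most $b$. Moreover, $t_i(SI(\Q,\n))\leq bi$ for all $i\geq1$.
\end{theo}

This is a special case of a theorem on reductive groups. Let $G$ be a reductive group with identity component $G^\circ$. We always assume that $p$ does not divide $[G:G^\circ]$. Fix a maximal torus and a set of positive roots of $G^\circ$.

\begin{defin}[see Serre~\cite{Serre}]
The {\it height} of a weight $\la$ is $\hgt(\la)=\sum_{\al>0}\langle\la,\al^\vee\rangle$. The height $\hgt(W)$ of a finite-dimensional $G$-module $W$ is the largest height of its weights.
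\end{defin}

Note that $\hgt(W^*)=\hgt(W)$ and $\hgt(W\otimes W')=\hgt(W)+\hgt(W')$. The natural module of $SL(n)$ has height $n-1$. Our main results are as follows.
\begin{enumerate}
\item[$\bullet$] For modules of height less than $p$, Theorem~\ref{theo_main} gives a basis of the algebra of vector invariants and a straightening law for it. Both are governed by one finitely generated algebra, which does not depend on the number of copies.
\item[$\bullet$] If $p>n_v$ for all $v$, then Theorem~\ref{theo_relations} presents $SI(\Q,\n)$ by three explicit families of relations.
\end{enumerate}
Among the consequences and complements are the following.
\begin{enumerate}
\item[$\bullet$] In low height, the $i$-th syzygies have degree $O(i)$ uniformly in the number of copies (Corollary~\ref{cor_syzygies}). This applies to $R(n,m)$ for $p\geq2n-1$.
\item[$\bullet$] For dimension vectors with entries at most three, the conclusion of Theorem~\ref{theo_intro} holds for all quivers exactly when $p>\max n_v$ (Corollary~\ref{cor_three}).
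\item[$\bullet$] For every $p$, uniform bounds fail for some module of height $p$ (Example~\ref{ex_sharp}).
\end{enumerate}

Two things are not achieved here. We do not decide whether the generators of $R(n,m)$ have bounded degree for $n<p<2n-1$. Also, in contrast to~\cite{DM2}, we do not show that the constant $b$ is polynomial in $n$.

The closest earlier work is~\cite{DM2}, where $\FF[W^m]^G$ is filtered by Schur modules for $p>\dim W$. We obtain this filtration in low height and make use of its multiplicative structure, in the spirit of Grosshans' contractions~\cite{Grosshans}. The Gr\"obner argument follows the pattern of sorting orders~\cite{Sturmfels} and toric fiber products~\cite{Sullivant}. For the natural module of $GL(n)$, the estimate of Lemma~\ref{lemma_polynomial} is due to Parker~\cite{Parker}.

The two main theorems are stated in Section~\ref{section_results}. Section~\ref{section_good} contains the key lemmas on good filtrations. Theorem~\ref{theo_main} is proved in Section~\ref{section_low} and Theorem~\ref{theo_relations} in Section~\ref{section_large}. Corollaries, including Theorem~\ref{theo_intro}, are derived in Section~\ref{section_corollaries}, and examples are given in Section~\ref{section_examples}.

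\section{Results}\label{section_results}

\subsection{The case of low height}

Fix finite-dimensional $G$-modules $W_1,\ldots,W_r$ and put $E_k=W_k^*$, $d_k=\dim E_k$. For $\m=(m_1,\ldots,m_r)$ let $U_k=\FF^{m_k}$ and
$$S=\FF[W_1^{m_1}\oplus\cdots\oplus W_r^{m_r}]=\bigotimes_k\Sym(E_k\otimes U_k),\qquad R_{\m}=S^G.$$
So $S$ is the polynomial ring in the entries of $r$ generic matrices of sizes $d_k\times m_k$.

For a partition $\la$ we write $\nabla_\la(E)$ for the Schur module, with $\nabla_{(a)}=\Sym^a$ and $\nabla_{(1^a)}=\La^a$. The sum $\bigoplus_\la\nabla_\la(E)$ is the multihomogeneous coordinate ring of the flag variety. It is generated by the subspaces $\La^aE$.

A {\it shape} is a tuple $\mu=(\mu^1,\ldots,\mu^r)$, where $\mu^k$ is a partition with at most $d_k$ parts. We regard shapes as integer vectors of length $\sum d_k$, add them as vectors, and order them lexicographically. Put $|\mu|=\sum|\mu^k|$ and $\nabla_\mu(E)=\bigotimes_k\nabla_{\mu^k}(E_k)$, and define $\nabla_\mu(U)$ in the same way. The algebra
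$$A=\bigoplus_\mu A_\mu,\qquad A_\mu=\nabla_\mu(E)^G,$$
does not depend on $\m$. It is finitely generated by the theorem of Nagata and Haboush. We choose once and for all:
\begin{enumerate}
\item[$\bullet$] minimal homogeneous generators $y_1,\ldots,y_s$ of $A$, of shapes $\mu(1),\ldots,\mu(s)$, and an integer $\beta\geq1$ with $|\mu(j)|\leq\beta$ for all $j$;
\item[$\bullet$] a term order on monomials in the $y_j$, and an integer $\delta\geq2$ such that the initial ideal of the relations of $A$ is generated by monomials with at most $\delta$ factors.
\end{enumerate}
Monomials outside this initial ideal are called {\it reduced}. They form a basis of $A$.

\begin{defin}
A {\it column} of colour $k$ is a set $c=\{c_1<\cdots<c_l\}\subset\{1,\ldots,m_k\}$ with $1\leq l\leq d_k$. Its {\it type} is $(k,l)$, and its shape has $(1^l)$ in the $k$-th place and zero elsewhere. For columns of one colour, $c\preceq c'$ means that $|c|\geq|c'|$ and $c_i\leq c'_i$ for $i\leq|c'|$. A {\it tableau} is a monomial in columns, and its shape is the sum of their shapes. A tableau is {\it standard} if any two of its columns of the same colour are comparable.
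\end{defin}

A tableau of shape $\mu$ defines an element of $\nabla_\mu(U)$, namely a product of Pl\"ucker coordinates. We need two classical facts, valid in every characteristic.
\begin{enumerate}
\item[(T1)] The standard tableaux of shape $\mu$ form a basis of $\nabla_\mu(U)$. There is a term order on tableaux for which every non-standard tableau is a linear combination of smaller standard tableaux of the same shape~\cite[Chapter~14]{MS}.
\item[(T2)] Give an $l\times l$ minor of the $k$-th generic matrix the shape of a column of type $(k,l)$. Let $S_{\leq\mu}$ be spanned by the products of minors of shapes $\nu\leq\mu$ with $|\nu^k|=|\mu^k|$ for all $k$, and define $S_{<\mu}$ similarly. These spaces filter the multihomogeneous components of $S$, and
$$S_{\leq\mu}S_{\leq\nu}\subset S_{\leq\mu+\nu},\qquad S_{\leq\mu}/S_{<\mu}\simeq\nabla_\mu(E)\otimes\nabla_\mu(U).$$
The isomorphisms are $G$-equivariant and compatible with multiplication~\cite{DEP,ABW}.
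\end{enumerate}
The image of $f\in S_{\leq\mu}$ in $\nabla_\mu(E)\otimes\nabla_\mu(U)$ is called its {\it symbol}.

Introduce a variable $z_{j,\tau}$ of degree $|\mu(j)|$ for each $j$ and each standard tableau $\tau$ of shape $\mu(j)$. Order the variables first by $j$, and then lexicographically by the list of columns of $\tau$. In this list the colours come one after another, each colour is arranged in $\preceq$-increasing order, and two columns of the same type are compared lexicographically.

\begin{defin}\label{def_normal}
A monomial $z_{j_1,\tau_1}\cdots z_{j_q,\tau_q}$, with factors written in non-decreasing order, is {\it normal} if
\begin{enumerate}
\item[a)] $y_{j_1}\cdots y_{j_q}$ is reduced;
\item[b)] $\tau_1\cdots\tau_q$ is standard;
\item[c)] for $u<v$, if $c$ is a column of $\tau_u$ and $c'$ is a column of $\tau_v$ of the same type, then $c\preceq c'$.
\end{enumerate}
\end{defin}

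\begin{theo}\label{theo_main}
Assume that $\hgt(W_k)<p$ for all $k$, and let $\m$ be arbitrary.
\begin{enumerate}
\item[a)] For every variable $z_{j,\tau}$ there is an invariant $f_{j,\tau}\in R_{\m}\cap S_{\leq\mu(j)}$ with symbol $y_j\otimes\tau$.
\item[b)] Under the homomorphism $z_{j,\tau}\mapsto f_{j,\tau}$, the normal monomials map onto a basis of $R_{\m}$.
\item[c)] For a suitable term order, the kernel of this homomorphism has a Gr\"obner basis that consists of the expansions of the non-normal monomials with at most $\delta$ factors in terms of normal monomials.
\end{enumerate}
In particular, the generators have degree at most $\beta$ and the relations have degree at most $\beta\delta$.
\end{theo}

\subsection{The case of $p>\max n_v$}

\begin{defin}
A {\it diagram} for $(\Q,\n)$ is a finite set of edges, each labelled by an arrow of $\Q$, together with a partition of the ends of the edges into {\it nodes}. An edge with label $a$ has two ends: a head lying over $a'$ and a tail lying over $a''$. All ends of a node lie over one vertex $v$, and every node is of one of three kinds:
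\begin{enumerate}
\item[$\bullet$] a {\it link}, consisting of one head and one tail;
\item[$\bullet$] a {\it head node}, which is an ordered $n_v$-tuple of heads;
\item[$\bullet$] a {\it tail node}, which is an ordered $n_v$-tuple of tails.
\end{enumerate}
\end{defin}

To evaluate a diagram, assign an index from $\{1,\ldots,n_v\}$ to each end over $v$, and multiply the following factors:
\begin{enumerate}
\item[$\bullet$] $x^a_{ij}$ for each edge with label $a$, head index $i$ and tail index $j$;
\item[$\bullet$] the Kronecker symbol of the two indices of each link;
\item[$\bullet$] the sign of the tuple of indices of each other node, taken to be zero if an index is repeated.
\end{enumerate}
The sum of these products over all assignments is a semi-invariant. For instance, a cycle of links gives the trace of a closed path. A head node and a tail node joined by $n$ edges give a polarized $n\times n$ determinant.

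Let $\mathcal D$ be the vector space whose basis is the set of isomorphism classes of diagrams. With disjoint union as the product, it is the polynomial algebra on the connected diagrams.

\begin{theo}\label{theo_relations}
Assume that $p>n_v$ for all $v\in\Q_0$. Then evaluation maps $\mathcal D$ onto $SI(\Q,\n)$. Its kernel is spanned by the following relations, applied inside arbitrary diagrams.
\begin{enumerate}
\item[$(R_1)$] Permuting the entries of a head node or of a tail node multiplies a diagram by the sign of the permutation.
\item[$(R_2)$] A head node $(h_1,\ldots,h_{n_v})$ and a tail node $(t_1,\ldots,t_{n_v})$ over the same vertex $v$ may be replaced by the sum, over all permutations $\pi$, of $\sgn(\pi)$ times the system of links $\{h_i,t_{\pi(i)}\}$.
\item[$(R_3)$] The alternating sum over all rearrangements of $n_v+1$ given heads over $v$ among the places they occupy is zero. The same holds for tails.
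\end{enumerate}
\end{theo}

In characteristic zero this is the classical symbolic method. The condition on $p$ cannot be dropped, as Example~\ref{ex_det} shows.

\section{Good filtrations}\label{section_good}

In this section $G$ is connected and all modules are finite-dimensional. For a dominant weight $\la$, let $L(\la)$, $\nabla(\la)$ and $\Delta(\la)$ be the simple, induced and Weyl modules. A module is {\it good} if it has a filtration with factors $\nabla(\la)$. The {\it good filtration dimension} $\gfd M$ is the least $g\geq0$ such that $\Ext_G^i(\Delta(\la),M)=0$ for all $i>g$ and all $\la$. It is finite and has the following properties (see~\cite[II.4]{Jantzen} and~\cite[Section~3]{FP}; (G3) rests on the Donkin--Mathieu tensor product theorem).
\begin{enumerate}
\item[(G1)] $M$ is good if and only if $\gfd M=0$. In this case $H^1(G,M)=0$.
\item[(G2)] For an exact sequence $0\to M'\to M\to M''\to0$,
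\begin{gather*}
\gfd M\leq\max(\gfd M',\gfd M''),\qquad \gfd M''\leq\max(\gfd M,\gfd M'-1),\\
\gfd M'\leq\max(\gfd M,\gfd M''+1).
\end{gather*}
\item[(G3)] $\gfd(M\otimes M')\leq\gfd M+\gfd M'$.
\end{enumerate}
Let $\rho$ be half the sum of the positive roots. We shall use the condition
\begin{equation}\label{eq_coxeter}
\langle\rho,\al^\vee\rangle<p\quad\text{for all }\al>0.
\end{equation}
For $SL(n)$ it says that $p\geq n$. The first lemma is known (see~\cite{Serre}), and we include its short proof.

\begin{lemma}\label{lemma_alcove}
Assume that $\hgt(E)<p$ and that no simple factor of $G$ acts trivially on $E$. Then~\eqref{eq_coxeter} holds and $E$ is good.
\end{lemma}
\begin{proof}
Take an irreducible component of the coroot system. Let $\gamma$ be its highest coroot, and write $\langle\rho,\gamma\rangle=h-1$. Let $\la$ be a dominant weight of $E$ that is positive on some simple coroot of this component. Adding simple coroots one at a time, we get a chain of $h-1$ positive coroots that starts at this simple coroot and ends at $\gamma$. Each of them pairs with $\la$ to at least $1$. Hence $\hgt(\la)\geq\langle\la,\gamma\rangle+h-2$, and
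$$h\leq\langle\la+\rho,\gamma\rangle\leq\hgt(\la)+1\leq p.$$
Such a $\la$ exists for every component, which gives~\eqref{eq_coxeter}.

It follows that $\langle\la+\rho,\al^\vee\rangle\leq p$ for every dominant weight $\la$ of $E$ and every $\al>0$. For these weights $L(\la)=\nabla(\la)$ by~\cite[II.5.6]{Jantzen}. So any composition series of $E$ is a good filtration.
\end{proof}

We denote the Frobenius twist of $M$ by $M^{(1)}$.

\begin{lemma}\label{lemma_twist}
If~\eqref{eq_coxeter} holds, then $\gfd M^{(1)}\leq\hgt(M)$ for every $M$.
\end{lemma}
\begin{proof}
Call a dominant weight $\la$ regular if $p$ divides none of the numbers $\langle\la+\rho,\al^\vee\rangle$. For such a weight put
$$\ell(\la)=\sum_{\al>0}\lfloor\langle\la+\rho,\al^\vee\rangle/p\rfloor.$$
By the strong linkage principle, every composition factor $L(\nu)$ of $\nabla(\la)/L(\la)$ has $\nu$ regular and $\ell(\nu)<\ell(\la)$ (see~\cite[II.6.6 and II.6.13]{Jantzen}). By (G2) and induction, $\gfd L(\la)\leq\ell(\la)$.

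The composition factors of $M^{(1)}$ have the form $L(p\nu)$, where $\nu$ is a dominant weight of $M$. By~\eqref{eq_coxeter}, the weight $p\nu$ is regular and $\ell(p\nu)=\hgt(\nu)$.
\end{proof}

\begin{lemma}\label{lemma_polynomial}
Assume that~\eqref{eq_coxeter} holds and that $E$ is good. Let $M$ be a polynomial $GL(E)$-module, homogeneous of degree $a$. Then, as a $G$-module,
$$\gfd M\leq\lfloor a/p\rfloor\hgt(E).$$
\end{lemma}
\begin{proof}
We use induction on $a$. The simple polynomial $GL(E)$-modules $L_\la$ of degree $a$ are indexed by the partitions $\la$ of $a$ with at most $\dim E$ parts. Let $g$ be the maximum of their good filtration dimensions over $G$. By (G2), every polynomial $GL(E)$-module of degree $a$ has $\gfd\leq g$.

Write $\la=\la^0+p\la^1$, where $\la^0,\la^1$ are partitions and $\la^0_i-\la^0_{i+1}<p$ for all $i\geq1$.

Case 1). Let $\la^1\neq0$. Steinberg's theorem gives $L_\la\simeq L_{\la^0}\otimes L_{\la^1}^{(1)}$. Every $G$-weight of $L_{\la^1}$ is a sum of $|\la^1|$ weights of $E$. By the induction hypothesis, Lemma~\ref{lemma_twist} and (G3),
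$$\gfd L_\la\leq\bigl(\lfloor|\la^0|/p\rfloor+|\la^1|\bigr)\hgt(E)=\lfloor a/p\rfloor\hgt(E).$$

Case 2). Let $\la^1=0$. Then $L_\la$ is a quotient of $E^{\otimes a}$ by the theorem of Clausen and James; see~\cite[Section~6.4]{Green}, and~\cite[Section~6.5]{Green} for the passage to $\dim E<a$. The module $E^{\otimes a}$ is good by (G3), and the kernel is polynomial of degree $a$. So (G2) gives $\gfd L_\la\leq\max(0,g-1)$.

The two cases yield $g\leq\max(\lfloor a/p\rfloor\hgt(E),\,g-1)$, and the claim follows.
\end{proof}

For exterior powers the estimate can be improved.

\begin{lemma}\label{lemma_exterior}
Assume that~\eqref{eq_coxeter} holds and that $E$ is good. Let $e\geq0$ be an integer with $\hgt(E)\leq p-1+e$. Then $\gfd\La^aE\leq\lfloor a/p\rfloor e$ for all $a$.
\end{lemma}
\begin{proof}
We use induction on $a$, the case $a=0$ being clear. Let $\Gamma^j$ denote the $j$-th divided power. The dual Koszul complex
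$$0\to\Gamma^aE\to\Gamma^{a-1}E\otimes E\to\cdots\to E\otimes\La^{a-1}E\to\La^aE\to0$$
is exact. Repeated use of (G2), together with (G3), gives
$$\gfd\La^aE\leq\max_{1\leq j\leq a}\bigl(\gfd\Gamma^jE+\gfd\La^{a-j}E-(j-1)\bigr).$$
For $j\geq1$ we have $\lfloor j/p\rfloor(p-1)\leq j-1$. Hence Lemma~\ref{lemma_polynomial} gives $\gfd\Gamma^jE-(j-1)\leq\lfloor j/p\rfloor e$. By the induction hypothesis, the $j$-th expression in the maximum is at most $\lfloor j/p\rfloor e+\lfloor(a-j)/p\rfloor e\leq\lfloor a/p\rfloor e$.
\end{proof}

\begin{cor}\label{cor_schur}
If $\hgt(E)<p$, then the $G$-module $\nabla_\la(E)$ is good for every partition $\la$.
\end{cor}
\begin{proof}
We may divide $G$ by the simple factors that act trivially on $E$, because good modules of the quotient are good for $G$. By Lemma~\ref{lemma_alcove} and Lemma~\ref{lemma_exterior} with $e=0$, all $\La^aE$ are good.

Let $l_1,l_2,\ldots$ be the lengths of the columns of $\la$. The $G$-module $\bigotimes_i\La^{l_i}E$ is good. It maps onto $\nabla_\la(E)$, and the kernel is filtered by modules $\nabla_\nu(E)$ with $\nu$ strictly below $\la$ in the dominance order. By induction the kernel is good. Then (G2) shows that $\nabla_\la(E)$ is good.
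\end{proof}

\section{The case of low height}\label{section_low}

In this section $\hgt(W_k)<p$ for all $k$. We write $R=R_{\m}$, $R_{\leq\mu}=R\cap S_{\leq\mu}$ and $R_{<\mu}=R\cap S_{<\mu}$.

\begin{lemma}\label{lemma_symbols}
Taking symbols gives an isomorphism $R_{\leq\mu}/R_{<\mu}\simeq A_\mu\otimes\nabla_\mu(U)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor_schur} and (G3), every $\nabla_\nu(E)$ is a good $G^\circ$-module. By (T2), so is $S_{<\mu}$. Hence the sequence
$$0\to S_{<\mu}\to S_{\leq\mu}\to\nabla_\mu(E)\otimes\nabla_\mu(U)\to0$$
stays exact after taking $G^\circ$-invariants. Taking invariants of $G/G^\circ$ is exact, since the order of this group is prime to $p$.
\end{proof}

To a monomial $Z=z_{j_1,\tau_1}\cdots z_{j_q,\tau_q}$ we attach the monomial $y(Z)=y_{j_1}\cdots y_{j_q}$, the tableau $\tau(Z)=\tau_1\cdots\tau_q$, and their common shape $\mu(Z)$.

Among monomials with the same number of factors, we write $Z\triangleleft Z'$ if the non-decreasing list of factors of $Z$ is lexicographically smaller than that of $Z'$. Equivalently, the least variable whose exponents in $Z$ and $Z'$ differ has the larger exponent in $Z$. So $\triangleleft$ is compatible with multiplication.

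\begin{lemma}\label{lemma_normal}
Let $y$ be a reduced monomial and $\tau$ a standard tableau of the same shape. There is exactly one normal monomial $Z$ with $y(Z)=y$ and $\tau(Z)=\tau$. It is the $\triangleleft$-least of all monomials $Z'$ with $y(Z')=y$ and $\tau(Z')=\tau$.
\end{lemma}
\begin{proof}
Write $y=y_{j_1}\cdots y_{j_q}$ with $j_1\leq\cdots\leq j_q$. The shape $\mu(j_u)$ prescribes how many columns of each type the $u$-th factor must receive. The columns of $\tau$ of a given type form a chain. We hand them out in increasing order, first to the first factor, then to the second, and so on.

The resulting tableaux $\tau_u$ are standard, since they divide $\tau$. If $u<v$ and $j_u=j_v$, then each column of $\tau_u$ is $\preceq$ the corresponding column of $\tau_v$. So the factors $z_{j_u,\tau_u}$ are in non-decreasing order, and their product $Z$ is normal. Condition~c) of Definition~\ref{def_normal} forces this distribution of columns, which proves uniqueness.

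The first factor of $Z'$ has the form $z_{j_1,\tau'}$. Since $\tau_1$ received the smallest columns of every type, each column of $\tau_1$ is $\preceq$ the corresponding column of $\tau'$. Hence $z_{j_1,\tau_1}\leq z_{j_1,\tau'}$. If the inequality is strict, then $Z\triangleleft Z'$. Otherwise we cancel this factor and use induction on $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Part~a) follows from Lemma~\ref{lemma_symbols}.

Let $f(Z)\in R$ be the image of a monomial $Z$. By (T2), $f(Z)$ lies in $R_{\leq\mu(Z)}$ and has symbol $y(Z)\otimes\tau(Z)$. By (T1) and Lemma~\ref{lemma_normal}, the symbols of the normal monomials of shape $\mu$ form a basis of $A_\mu\otimes\nabla_\mu(U)$. Lemma~\ref{lemma_symbols} and induction on $\mu$ now show that the images of the normal monomials of shapes $\nu\leq\mu$ with $|\nu^k|=|\mu^k|$ for all $k$ form a basis of $R_{\leq\mu}$. This proves~b).

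For~c), compare two monomials by the following data, in turn:
\begin{enumerate}
\item[1)] the degree;
\item[2)] the shape $\mu(Z)$;
\item[3)] the monomial $y(Z)$, in the chosen term order;
\item[4)] the tableau $\tau(Z)$, in the term order from (T1);
\item[5)] the relation $\triangleleft$.
\end{enumerate}
Each comparison is compatible with multiplication, so this is a term order.

Let $Z$ be non-normal of shape $\mu$. We claim that $f(Z)$ is a linear combination of the images of normal monomials smaller than $Z$. Its symbol $y(Z)\otimes\tau(Z)$ is a linear combination of elements $y\otimes\tau$ of shape $\mu$, where $y\leq y(Z)$ is reduced and $\tau\leq\tau(Z)$ is standard. Let $Z_{y,\tau}$ be the corresponding normal monomial. If $(y,\tau)\neq(y(Z),\tau(Z))$, then $Z_{y,\tau}<Z$ by 3) or 4). Otherwise $Z_{y,\tau}<Z$ by 5) and Lemma~\ref{lemma_normal}. After subtracting the corresponding combination of the $f(Z_{y,\tau})$ from $f(Z)$, we are left with an element of $R_{<\mu}$. It is a combination of images of normal monomials of the same degree and smaller shape, and these are smaller than $Z$ by~2). The claim follows.

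Together with~b), the claim shows that the initial ideal of the kernel is spanned by the non-normal monomials. Suppose that a monomial violates condition~a) of Definition~\ref{def_normal}. Then so does one of its divisors with at most $\delta$ factors. If it violates condition~b) or~c), then so does a divisor with two factors. Hence the initial ideal is generated by the non-normal monomials with at most $\delta$ factors.
\end{proof}

\section{The case of $p>\max n_v$}\label{section_large}

We first reduce the problem to multilinear invariants. The symmetric group $S_N$ acts on $(E^{\otimes N})^G$. For an $S_N$-module $M$, we write $M_{S_N}$ for its largest quotient with trivial action.

\begin{lemma}\label{lemma_restitution}
Let $G$ be connected and $p>2$. Assume that~\eqref{eq_coxeter} holds, that $E$ is good, and that $\hgt(E)\leq2p-4$. Then for every $N$ the natural map
$$\bigl((E^{\otimes N})^G\bigr)_{S_N}\to(\Sym^NE)^G$$
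is bijective.
\end{lemma}
\begin{proof}
Let $C_q$ be the direct sum of the modules $\La^{a_1}E\otimes\cdots\otimes\La^{a_t}E$ with all $a_i\geq1$, $\sum a_i=N$ and $\sum(a_i-1)=q$. Since the symmetric algebra is Koszul, the cobar complex
$$0\to C_{N-1}\to\cdots\to C_1\to C_0\to\Sym^NE\to0$$
is exact (see~\cite[Chapters~1 and~2]{PP}). Here $C_0=E^{\otimes N}$. The module $C_1$ is the direct sum of the $(-1)$-eigenspaces in $E^{\otimes N}$ of the adjacent transpositions $s_1,\ldots,s_{N-1}$, and on each summand the map to $C_0$ is the inclusion up to sign.

Lemma~\ref{lemma_exterior} applies with $e=p-3$. Thus $\La^aE$ is good for $a<p$, and $\gfd\La^aE\leq a-3$ for $a\geq p$. By (G3), $\gfd C_q\leq\max(0,q-2)$.

Let $Z_q$ be the image of $C_q$ in $C_{q-1}$. Descending induction, using (G2) and the sequences $0\to Z_{q+1}\to C_q\to Z_q\to0$, gives $\gfd Z_q\leq\max(0,q-2)$. In particular $Z_1$ and $Z_2$ are good. By (G1) the sequence
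$$C_1^G\to(E^{\otimes N})^G\to(\Sym^NE)^G\to0$$
is exact. Since $p$ is odd, the image of $C_1^G$ equals $\sum_i(1-s_i)(E^{\otimes N})^G$.
\end{proof}

Next we treat a single vertex. Let $\dim V=n<p$, and consider a set of $r$ heads and $s$ tails. Let $\Omega$ be the vector space spanned by the partitions of this set into nodes, modulo $(R_1)$, $(R_2)$ and $(R_3)$. These relations hold for determinants and contractions, so evaluation gives a map $\Omega\to(V^{\otimes r}\otimes (V^*)^{\otimes s})^{SL(V)}$.

\begin{lemma}\label{lemma_vertex}
This map is bijective.
\end{lemma}
\begin{proof}
Both spaces vanish unless $r-s=kn$ for an integer $k$. By symmetry we may assume that $k\geq0$. Let $\varepsilon\in\FF S_r$ be the product of the normalized antisymmetrizers of $k$ disjoint blocks of size $n$. It exists because $p>n$. We have $\varepsilon V^{\otimes r}\simeq\det^k\otimes V^{\otimes s}$, so the space of invariants is
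$$\Hom_{GL(V)}(\varepsilon V^{\otimes r},V^{\otimes r})=\End_{GL(V)}(V^{\otimes r})\,\varepsilon.$$
By De Concini and Procesi~\cite[Section~4]{DP}, the map $\FF S_r\to\End_{GL(V)}(V^{\otimes r})$ is surjective. Its kernel $I$ is the ideal generated by the antisymmetrizer of $n+1$ letters, or zero if $r\leq n$. Hence the space of invariants is $\FF S_r\varepsilon/I\varepsilon$.

Let $\omega\in\Omega$ be the partition whose head nodes are the $k$ blocks and whose remaining heads are linked to the tails in order. By $(R_1)$ we have $\varepsilon\omega=\omega$. By $(R_2)$, the space $\Omega$ is spanned by partitions without tail nodes. So the map $\FF S_r\varepsilon\to\Omega$, $x\mapsto x\omega$, is surjective. It kills $I\varepsilon$ by $(R_3)$. Its composite with evaluation is, up to a non-zero scalar, the projection onto $\FF S_r\varepsilon/I\varepsilon$. Therefore evaluation is bijective.
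\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_relations}]
Put $G=SL(\n)$ and $E=H(\Q,\n)^*$. The module $E$ is a direct sum of tensor products of natural modules and their duals, so it is good. Condition~\eqref{eq_coxeter} holds, and $\hgt(E)\leq2\max n_v-2\leq2p-4$. By Lemma~\ref{lemma_restitution}, the component of degree $N$ of $SI(\Q,\n)$ is $((E^{\otimes N})^G)_{S_N}$. For $p=2$ the group $G$ is trivial, and the same conclusion is obvious.

The space $E^{\otimes N}$ is a direct sum over all labellings of the edges $1,\ldots,N$ by arrows. The invariants of one summand form the tensor product, over $v\in\Q_0$, of the spaces of $SL(V_v)$-invariants attached to the ends lying over $v$. Apply Lemma~\ref{lemma_vertex} to each factor. We find that $(E^{\otimes N})^G$ is the space spanned by the diagrams with edge set $\{1,\ldots,N\}$, modulo $(R_1)$, $(R_2)$ and $(R_3)$.

The group $S_N$ acts by renumbering the edges. Passing to the largest trivial quotient therefore replaces diagrams by their isomorphism classes, and the resulting map to $SI(\Q,\n)$ is evaluation.
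\end{proof}

\section{Corollaries}\label{section_corollaries}

\begin{cor}\label{cor_syzygies}
Under the assumptions of Theorem~\ref{theo_main}, for all $\m$ and all $i\geq1$,
$$t_i(R_{\m})\leq\beta\bigl(1+(\delta-1)(i-1)\bigr).$$
\end{cor}
\begin{proof}
Let $R'$ be the quotient of $\FF[z_{j,\tau}]$ by the initial ideal from Theorem~\ref{theo_main}. Graded Betti numbers can only increase under a Gr\"obner degeneration, so $t_i(R_{\m})\leq t_i(R')$.

The algebra $R'$ is defined by monomials with at most $\delta$ factors, and $\Tor_i^{R'}(\FF,\FF)$ is graded by monomials in the $z_{j,\tau}$. By Backelin's bound (see~\cite{ERT}), the monomials that occur have at most $1+(\delta-1)(i-1)$ factors. Each factor has degree at most $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_intro}]
Take $G=SL(\n)$. Let the $W_k$ be the modules $\Hom(V_u,V_v)$ for all ordered pairs $(u,v)$ with $p\geq n_u+n_v-1$, including pairs with $u=v$. Their heights are $n_u+n_v-2<p$.

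For a quiver as in the theorem, $SI(\Q,\n)=R_{\m}$, where $m_k$ is the number of arrows joining the $k$-th pair. By Theorem~\ref{theo_main} and Corollary~\ref{cor_syzygies}, we may take $b=\beta\delta$.
\end{proof}

\begin{remark}
The same proof works for the invariants of $\prod_v GL(V_v)$. It also works when the group at some vertices is $Sp(n_v)$, $SO(n_v)$ or, for odd $p$, $O(n_v)$, and when the arrows are bilinear forms. Indeed, the natural module of each of these groups has height at most $n_v-1$.
\end{remark}

\begin{cor}\label{cor_three}
Let $n=\max_v n_v\leq3$. The following conditions are equivalent:
\begin{enumerate}
\item[a)] $t_1(SI(\Q,\n))$ is bounded as $\Q$ ranges over all quivers on $\Q_0$;
\item[b)] the conclusion of Theorem~\ref{theo_intro} holds for all quivers on $\Q_0$;
\item[c)] $p>n$.
\end{enumerate}
\end{cor}
\begin{proof}
For $n\leq3$, every prime $p>n$ satisfies $p\geq2n-1$. So c) implies b), and b) clearly implies a).

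Let $p\leq n$, and let $\Q$ consist of $m$ loops at a vertex of dimension $n$. Then $SI(\Q,\n)$ is the algebra of invariants of $m$ matrices. In it the trace of the product of the $m$ generic matrices is indecomposable~\cite{DKZ}. Hence a) fails.
\end{proof}

\section{Examples}\label{section_examples}

\subsection{Modules of low height}

\begin{example}
Let $G=SL(n)$ and let $W$ be its natural module. Then $A$ is the polynomial ring in one generator of shape $(1^n)$. The $f_{1,\tau}$ are the maximal minors, and the normal monomials are the standard tableaux with columns of length $n$. So Theorem~\ref{theo_main} specializes to the classical straightening law for the Grassmannian.
\end{example}

\begin{example}
Theorem~\ref{theo_main} and Corollary~\ref{cor_syzygies} apply to the joint invariants of any number of
\begin{enumerate}
\item[$\bullet$] tensors of format $n_1\times\cdots\times n_t$ under $SL(n_1)\times\cdots\times SL(n_t)$, if $p>\sum_i(n_i-1)$;
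\item[$\bullet$] forms of degree at most $d$ in $n$ variables under $SL(n)$, if $p>d(n-1)$;
\item[$\bullet$] elements of the Lie algebra of a simple group with Coxeter number $h$, if $p>2h-2$.
\end{enumerate}
\end{example}

\subsection{Sharpness}

\begin{example}\label{ex_sharp}
Let $V$ be the natural module of $G=SL(2)$, and let $W=V\oplus V^{(1)}$. Then $\hgt(W)=p$. We show that $t_1(\FF[W^m]^G)$ is unbounded.

Consider the invariants that are multilinear in $N$ vectors of $V$ and have degree $j\geq1$ in one vector of $V^{(1)}$. They form the space
$$I(N,j)=\bigl(V^{\otimes N}\otimes\nabla(j)^{(1)}\bigr)^G.$$
The module $V^{\otimes N}$ is a direct sum of indecomposable tilting modules $T(l)$ with $l\leq N$, and $T(N)$ occurs in it.

Let $G_1$ be the first Frobenius kernel. For $l\leq p-2$, the module $T(l)$ is simple over $G_1$. Any $l\geq p-1$ can be written as $l=l_0+pt$ with $p-1\leq l_0\leq2p-2$. Then $T(l)=T(l_0)\otimes T(t)^{(1)}$, and $T(l_0)$ is the injective hull of $L(2p-2-l_0)$ over $G_1$ (see~\cite[II.E.9]{Jantzen}). Thus for $l>0$ we have $T(l)^{G_1}=0$ unless $l=2p-2+pt$, and in that case $T(l)^{G_1}\simeq T(t)^{(1)}$.

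The space $(T(t)\otimes\nabla(j))^G$ is zero for $t<j$ and non-zero for $t=j$. Consequently
$$I(N,j)=0\ \text{ for }N<2p-2+pj,\qquad I(2p-2+pj,\,j)\neq0.$$
Let $N=2p-2+pj$, and suppose that a non-zero product of two non-constant multihomogeneous invariants lies in $I(N,j)$. If both factors involve the vector of $V^{(1)}$, then $N\geq2(2p-2)+pj$, which is false. If only one factor involves it, then this factor lies in a space $I(N',j)$ with $N'<N$, so it is zero. Hence all non-zero elements of $I(N,j)$ are indecomposable, and $t_1(\FF[W^N]^G)\geq N+j$.
\end{example}

\begin{example}\label{ex_det}
Let $\Q$ consist of one arrow $a$ between two distinct vertices, let $\n=(n,n)$, and let $p\leq n$. Every diagram with $n$ edges evaluates to $\pm n!\det(x^a_{ij})=0$. So the determinant is not in the image of $\mathcal D$, and Theorem~\ref{theo_relations} fails.
\end{example}

\end{document}
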